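\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Case}[1]{\par\bigskip\noindent{\it Case #1.}\ }
\newcommand{\Step}[1]{\par\medskip Step #1.\ }
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}

\title{Roots of unity in Noether's problem for $p$-groups\\ with a cyclic subgroup of index $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a non-abelian group of order $p^n$ with a cyclic subgroup of order $q=p^{n-2}$. Kang proved that the invariant field $K(G)$ of the regular representation is rational if $\zeta_q\in K$. For odd $p$ we show that $\zeta_q+\zeta_q^{-1}\in K$ suffices, and that all these fields are retract rational if and only if $\zeta_q\in K(\zeta_p)$. In particular, some groups of order $p^4$ have no generic Galois extension over $\mathbb Q(\zeta_p)$. For $p=2$ and $n\ge6$ we show that $\zeta_{q/4}\in K$ suffices. Apart from five families for odd $p$ and three for $p=2$, the hypothesis can be made independent of $n$: it is enough that $K$ contain $\zeta_p+\zeta_p^{-1}$, respectively $\sqrt{-1}$.
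\end{abstract}

\section{Introduction}

A finite group $G$ permutes the variables of $K(x_g:g\in G)$ by left translation. Noether's problem is to decide whether the invariant field $K(G)$ is rational, that is, purely transcendental, over the field $K$. For $p$-groups in characteristic $p$ it always is \cite{Ku}, so we assume throughout that $\operatorname{char}K\ne p$. For abelian groups the answer is known over every field \cite{Le}. For non-abelian $p$-groups most positive results assume many roots of unity, and it is seldom known whether these are needed.

We study this question for the class $\cG(p,n)$ of non-abelian groups of order $p^n$ having a cyclic subgroup of order $q=p^{n-2}$. The closest earlier results are the following. The first extends a theorem of Hu and Kang \cite{HuK}.

\begin{theorem}[Kang \cite{Ka1}]\label{kang}
If $G\in\cG(p,n)$ and $\zeta_q\in K$, then $K(G)$ is rational over $K$.
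\end{theorem}

\begin{theorem}[Kang, Michailov and Zhou \cite{KMZ}]\label{kmz}
Let $G$ have order $2^n\ge16$ and exponent $2^e$, where $e\ge n-2$. If $\zeta_{2^{e-1}}\in K$, then $K(G)$ is rational over $K$.
\end{theorem}

\begin{theorem}[Kang \cite{Ka2}]
Let $p$ be odd and let $G$ be non-abelian of exponent $p$ and order $p^3$ or $p^4$. If $[K(\zeta_p):K]\le2$, then $K(G)$ is rational over $K$.
\end{theorem}

In the notation of Ninomiya's classification (Section 3), call a group \emph{exceptional} if it is one of $G_4,G_5,G_6,G_{10},G_{11}$ for odd $p$, or one of $G_4,G_{17},G_{22}$ for $p=2$. Our first theorem weakens the hypothesis of Theorem \ref{kang}.

\begin{theorem}\label{main}
Let $G\in\cG(p,n)$. Then $K(G)$ is rational over $K$ in each of the following situations.
\begin{enumerate}
\item[\rm(1)] $p$ is odd and $\zeta_q+\zeta_q^{-1}\in K$.
\item[\rm(2)] $p=2$ and $\zeta_{2^m}\in K$, where $m=\max\{2,n-4\}$.
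\item[\rm(3)] $G$ is not exceptional, and $K$ contains $\zeta_p+\zeta_p^{-1}$ if $p$ is odd, or $\sqrt{-1}$ if $p=2$.
\end{enumerate}
\end{theorem}

Part (1) applies to $K=\mathbb R$, and for $p=3$ part (3) applies to $K=\mathbb Q$. The second theorem limits any further weakening.

\begin{theorem}\label{sharp}
Let $K$ be infinite.
\begin{enumerate}
\item[\rm(1)] For odd $p$ and $n\ge4$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\zeta_q\in K(\zeta_p)$;
\item[\rm(b)] $K(G)$ is retract rational over $K$ for all $G\in\cG(p,n)$;
\item[\rm(c)] $K(G)$ is retract rational over $K$ for at least one $G\in\cG(p,n)$ of type $G_5$, $G_6$ or $G_{11}$.
\end{enumerate}
\item[\rm(2)] If $p=2$, $n\ge5$ and $\sqrt{-1}\notin K$, then at least one of $K(G_6)$, $K(G_7)$ is not retract rational over $K$.
\end{enumerate}
\end{theorem}

Combining the two theorems, and passing to $K(x)$ when $K$ is finite, we get an exact form of Theorem \ref{kang}.

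\begin{corollary}
Let $p$ be odd, $n\ge4$, and $\zeta_p+\zeta_p^{-1}\in K$ {\rm(}which is automatic for $p=3${\rm)}. Then $K(G)$ is rational for all $G\in\cG(p,n)$ if and only if $\zeta_q+\zeta_q^{-1}\in K$.
\end{corollary}

Thus the analogue of Theorem \ref{kmz} fails for every odd prime. Moreover the group $G_5$ of order $p^4$ has no generic Galois extension over $\mathbb Q(\zeta_p)$ or over $\mathbb Q$.

Some questions remain. For $p=2$, Theorem \ref{main}(2) is optimal when $n=5,6$. For $n\ge7$ we do not know whether $\sqrt{-1}$ suffices for the three exceptional groups. For odd $p$ we do not determine the weakest hypothesis for the individual groups $G_4$ and $G_{10}$, and when $[K(\zeta_p):K]>2$ our positive results concern retract rationality only.

The proof of Theorem \ref{main} reduces most cases to algebraic tori, by the lattice methods of \cite{Le,EM,Sa}. For the $2$-groups related to dihedral groups these tori need not be rational, and we parametrize the total space of a family of them instead. Theorem \ref{sharp}(1) uses unramified cohomology of degree three, in the manner of \cite{CTO,Pe}. It was suggested by the computer calculation of Hoshi, Kang and Yamasaki \cite{HKY}, who found such an obstruction over $\mathbb C$ for the isoclinism family $\Phi_7$ of groups of order $p^5$, $p=3,5,7$. Here the cyclotomic Galois group plays the role of one generator of such a group. Theorem \ref{sharp}(2) uses an algebraic Brauer class of the kind studied in \cite{De}.

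Section 2 collects the tools and Section 3 lists the groups. Theorem \ref{main} is proved in Sections 4 and 5, and Theorem \ref{sharp} in Section 6.

\medskip\noindent{\bf Standing Notations.}
We write $\zeta_m$ for a primitive $m$-th root of unity, $C_m$ for a cyclic group of order $m$, and $x^y=y^{-1}xy$. A field $F$ has separable closure $F_s$ and absolute Galois group $\Gamma_F$. For a representation $V$, the field $K(V)$ has a basis of $V$ as its variables, and $K(\PP V)$ is generated by their ratios. The regular representation is $K[G]$. Weil restriction is denoted by $R_{E/F}$, and $T_{E/F}$ is the torus of elements of norm one in $R_{E/F}\mathbb G_m$.

\section{Preliminaries}

\begin{theorem}[{\cite[Theorem 1]{HK}, \cite[Theorem 3.1]{AHK}}]\label{noname}
Let a finite group $G$ act on $L(x_1,\dots,x_m)$, preserving $L$ and $\sum Lx_j$. If $G$ is faithful on $L$, or if $m=1$, then the fixed field is rational over $L^G$.
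\end{theorem}

Hence $K(V)^G$ is rational over $K(\PP V)^G$. If $V$ is faithful, $K(G)$ is stably isomorphic to $K(V)^G$; if in addition $V\subset K[G]$, it is rational over $K(V)^G$. We also use the following evident remark.
\begin{itemize}
\item[$(*)$] Suppose that $K(G)$ is rational over a field $\Phi\supset K$, and that some rational extension of $\Phi$ is rational over $K$, of transcendence degree at most $|G|$ over $K$. Then $K(G)$ is rational over $K$.
\end{itemize}

If $\pi=\Gal(E/F)$ and $M$ is a $\pi$-lattice, then $E(M)^\pi$ denotes the function field of the $F$-torus with character lattice $M$.

\begin{theorem}\label{tori}
\begin{enumerate}
\item[\rm(a)] If $M/M'$ is a permutation lattice, then $E(M)^\pi$ is rational over $E(M')^\pi$ {\rm(}by Theorem \ref{noname}{\rm)}.
\item[\rm(b)] {\rm\cite[Theorem 2.6]{Le}} Let $\pi$ be cyclic and $I\subset\Z[\pi]$ a projective ideal of finite index. If the image of $I$ in $\Z[\zeta_d]$ is principal for each $d$ dividing $|\pi|$, then $E(I)^\pi$ is rational over $F$.
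\item[\rm(c)] {\rm\cite[Chapter 2]{Vo}} $E(M)^\pi$ is rational over $F$ if $|\pi|\le2$, or if $\pi=C_d$ and $M=\Z[\zeta_d]$ with $d=p$ or $2p$.
\item[\rm(d)] {\rm\cite{EM,Sa}} If $\pi$ is cyclic and $F$ is infinite, then $E(M)^\pi$ is retract rational over $F$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Sa,Ka3,Me}]\label{retract}
Over infinite fields, retract rationality is transitive and is preserved by stable isomorphism and by extension of the base field. The field $K(G)$ is retract rational if and only if there is a generic $G$-Galois extension over $K$. If $F$ is retract rational over $K$ and $\zeta_p\in K$, then every class in $H^j(F,\Z/p)$ that is unramified at all discrete valuations of $F/K$ comes from $K$.
\end{theorem}

\begin{theorem}[Peyre, Karpenko]\label{kernel}
Let $\zeta_p\in F$, let $D$ be a tensor product of two symbol algebras of degree $p$ over $F$, and let $X$ be its Severi--Brauer variety. Then the kernel of $H^3(F,\Z/p)\to H^3(F(X),\Z/p)$ is $[D]\cup F^\times$.
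\end{theorem}

Indeed, with coefficients $\mathbb Q/\Z(2)$ the kernel modulo $[D]\cup F^\times$ is the torsion of $\mathrm{CH}^2(X)$ \cite[Theorem 4.1]{Pe}. This torsion vanishes when the index divides $p$, and also for decomposable division algebras of prime exponent \cite[\S5, Proposition 5.3]{Kar}. The change of coefficients is injective by the Merkurjev--Suslin theorem.

\begin{theorem}[{\cite[Section 2]{KMZ}}]\label{monomial}
Let $\sqrt{-1}\in K$ and $\alpha\in K^\times$. If a finite group acts on $K(x_1,x_2,x_3)$ by monomial $K$-automorphisms with coefficients in $\gen\alpha$, then the fixed field is rational over $K$.
\end{theorem}

\begin{lemma}\label{double}
Let a finite group $\Delta$ act on $F(y)$, preserving $F$ and faithfully on it, with $\delta(y)\in F^\times y^{\pm1}$ for all $\delta$. Then $F(y^{2k})^\Delta$ is rational over $F^\Delta$ for every $k\ge1$.
\end{lemma}

\begin{proof}
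$F(y)^\Delta$ is the function field of a torsor under a one-dimensional torus $S$. Replacing $y$ by $y^{2k}$ multiplies its class by $2k$. The group $H^1(F^\Delta,S)$ is killed by $2$, and $S$ is rational.
\end{proof}

Tori arise as follows. Let $A\subset GL(V\otimes F_s)$ be a finite abelian $p$-group, normalized by a continuous semilinear action of $\Gamma_F$. Let $\pi=\Gal(E/F)$ be the image of $\Gamma_F$ in the automorphism group of $\hat A=\operatorname{Hom}(A,F_s^\times)$. By Hilbert's Theorem 90 there is a basis of $A$-eigenvectors permuted by $\Gamma_F$, in which each vector has the same stabilizer as its character. The Laurent monomials form a permutation lattice $P$ mapping onto $\hat A$. If $M$ is the kernel, then
\begin{equation}\label{torus}
F_s(V)^{A\rtimes\Gamma_F}=E(M)^\pi .
\end{equation}
If $A$ is cyclic, some basis vector has a faithful character. By Theorem \ref{tori}(a), the field \eqref{torus} is then rational over
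\begin{equation}\label{ideal}
E(I)^\pi,\qquad I=\ker(\Z[\pi]\to\hat A).
\end{equation}

\begin{lemma}\label{rat}
The field \eqref{torus} is rational over $F$ in the following cases.
\begin{enumerate}
\item[\rm(a)] $A$ is cyclic, and $\pi$ acts by integers $\equiv\pm1\pmod p$ for odd $p$, or $\equiv1\pmod4$ for $p=2$. In this case $I$ is projective and $E(I)^\pi$ is rational.
\item[\rm(b)] $|\pi|\le2$.
\item[\rm(c)] $p$ is odd and $\pi\subset\{\pm1\}\times C_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $|A|=p^m$. The group $\pi$ is cyclic. If its $p$-part has order $p^j$, then that part is generated by $e=1+p^{m-j}$. Its invariants are $p^j\hat A$, and so are its norms, because $(e^{p^j}-1)/(e-1)$ has $p$-adic valuation $j$. Hence $\hat A$ is cohomologically trivial, and $I$ is projective. For $d$ dividing $|\pi|$, the ring $\Z[\zeta_d]$ has a single prime above $p$, which is principal. Apply Theorem \ref{tori}(b).

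(b) This is part of Theorem \ref{tori}(c).

(c) By Reiner's classification \cite{Re}, a sublattice of $p$-power index in a permutation $C_p$-lattice is a direct sum of copies of $\Z$, $\Z[\zeta_p]$ and $\Z[C_p]$, since its ideal class is a power of that of $(1-\zeta_p)$. This settles $|\pi|=p$.

Let $|\pi|=2p$ and $\iota=-1\in\pi$. We may discard the basis vectors with trivial character. Then $P^-=(1-\iota)P$ is a permutation $C_p$-lattice mapping onto $\hat A$. So $M/(M\cap P^-)\simeq P/P^-$ is a permutation lattice, and we may replace $M$ by $M\cap P^-$. This lattice decomposes as above, with $\iota$ acting as $-1$. Its torus is a product of one-dimensional tori, Weil restrictions of such tori, and tori with lattice $\Z[\zeta_{2p}]$. All are rational.
\end{proof}

Now let $A$ be an abelian normal subgroup of a $p$-group $G$. Let $H=G/A=\Gal(F'/F)$ with $K\subset F$, and let $V$ be a representation of $G$ that is faithful on $A$. We say that $F'/F$ \emph{lifts to} $G$ if $\Gamma_F\to H$ lifts to a continuous homomorphism $\phi:\Gamma_F\to G$. In that case let $\gamma\in\Gamma_F$ act by $\phi(\gamma)\otimes\gamma$. Since $A\rtimes\Gamma_F=G\times_H\Gamma_F$, the field \eqref{torus} is $F'(V)^G$. The action on $\hat A$ is the product of the cyclotomic character and the action through $H$.

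By the \emph{standard choice} we mean $F'=K(x_h:h\in H)$ and $F=K(H)$, with $V$ the complement of $K[H]$ in $K[G]$. Then $F'(V)^G=K(G)$. Splitting off one cyclic factor at a time, we recover two known facts about an abelian $p$-group $H$. The field $K(H)$ is rational when $K$ is as in Theorem \ref{main}(3), and it is retract rational when $p$ is odd and $K$ is infinite.

\section{Ninomiya's Theorem}

A non-abelian $p$-group with a cyclic subgroup of index $p$ is modular or, for $p=2$, dihedral, semidihedral or generalized quaternion. The other members of $\cG(p,n)$ are listed below, with the following conventions. Always $\sigma^q=1$ and $z=\sigma^{q/p}$. Two generators commute unless a conjugation relation between them is shown. Unless another power relation is shown, $\tau^{p^2}=1$ for the groups $\gen{\sigma,\tau}$, and $\tau^p=\lambda^p=1$ for the groups $\gen{\sigma,\tau,\lambda}$.

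\begin{theorem}[{\cite[Theorem 1]{Ni}}]
For odd $p$, the groups in $\cG(p,n)$ of exponent $q$ are the groups $\gen{\sigma,\tau}$ given by
\[
\begin{array}{ll}
G_2:\ \sigma^\tau=\sigma z; & G_8:\ \sigma^\tau=\sigma^{1+q/p^2};\\
G_9:\ \tau^\sigma=\tau^{1+p}; & G_{10}:\ \tau^{p^2}=z,\ \tau^\sigma=\tau^{1-p};
\end{array}
\]
and the groups $\gen{\sigma,\tau,\lambda}$ given by
\[
\begin{array}{ll}
G_1:\ \sigma^\tau=\sigma\lambda; & G_3:\ \sigma^\tau=\sigma z;\\
G_4:\ \tau^\lambda=z\tau; & G_5:\ \sigma^\lambda=\sigma\tau,\ \tau^\lambda=z\tau;\\
G_6:\ \sigma^\lambda=\sigma\tau,\ \tau^\lambda=z^u\tau; & G_7:\ \sigma^\tau=\sigma z,\ \sigma^\lambda=\sigma\tau;\\
G_{11}:\ \lambda^3=z,\ \sigma^\lambda=\sigma\tau,\ \tau^\lambda=z^2\tau.
\end{array}
\]
Here $u$ is a non-square modulo $p$. One has $n\ge3$ for $G_1$, $n\ge4$ for $G_2,\dots,G_7$, $n\ge5$ for $G_8,G_9$, $n\ge6$ for $G_{10}$, and $p^n=81$ for $G_{11}$.
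\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{Ni}}]\label{list2}
The groups in $\cG(2,n)$ of exponent $q$ are the groups $\gen{\sigma,\tau}$ given by
\[
\begin{array}{ll}
G_1:\ \sigma^\tau=\sigma z; & G_6:\ \sigma^\tau=\sigma^{-1};\\
G_7:\ \sigma^\tau=\sigma^{-1}z; & G_8:\ \tau^4=z,\ \sigma^\tau=\sigma^{-1};\\
G_9:\ \tau^\sigma=\tau^{-1}; & G_{19}:\ \sigma^\tau=\sigma^{1+q/4};\\
G_{20}:\ \sigma^\tau=\sigma^{-1+q/4}; & G_{21}:\ \tau^4=z,\ \tau^\sigma=\tau^{-1};
\end{array}
\]
and the groups $\gen{\sigma,\tau,\lambda}$ given by
{\small\[
\begin{array}{ll}
G_2:\ \tau^2=z,\ \sigma^\tau=\sigma^{-1}; & G_3:\ \sigma^\tau=\sigma^{-1};\\
G_4:\ \tau^\lambda=z\tau; & G_5:\ \sigma^\lambda=\sigma\tau;\\
G_{10}:\ \sigma^\tau=\sigma z; & G_{11}:\ \sigma^\tau=\sigma^{-1}z;\\
G_{12}:\ \sigma^\lambda=\sigma^{-1},\ \tau^\lambda=z\tau; & G_{13}:\ \sigma^\lambda=\sigma^{-1}\tau;\\
G_{14}:\ \text{as }G_{13}\text{, but }\lambda^2=z; & G_{15}:\ \sigma^\tau=\sigma z,\ \sigma^\lambda=\sigma^{-1}z;\\
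G_{16}:\ \text{as }G_{15}\text{, but }\tau^\lambda=z\tau; & G_{17}:\ \sigma^\tau=\sigma z,\ \sigma^\lambda=\sigma\tau;\\
G_{18}:\ \lambda^2=\tau,\ \sigma^\tau=\sigma z,\ \sigma^\lambda=\sigma^{-1}\tau; & G_{22}:\ \sigma^\lambda=\sigma^{1+q/4}\tau,\ \tau^\lambda=z\tau;\\
G_{23}:\ \sigma^\lambda=\sigma^{-1+q/4}\tau,\ \tau^\lambda=z\tau; & G_{24}:\ \sigma^\tau=\sigma z,\ \sigma^\lambda=\sigma^{-1+q/4}\tau;\\
G_{25}:\ \text{as }G_{24}\text{, but }\lambda^2=z; & G_{26}:\ \text{as }G_{17}\text{, but }\lambda^2=z.
\end{array}
\]}
One has $n\ge4$ for $G_1,\dots,G_5$, $n\ge5$ for $G_6,\dots,G_{18}$, $n\ge6$ for $G_{19},\dots,G_{25}$, and $n=5$ for $G_{26}$.
\end{theorem}

\section{Proof of Theorem \ref{main} when $p\ge3$}

In this section $\zeta_p+\zeta_p^{-1}\in K$. The stronger hypothesis of part (1) is used only in Case 2.

\Case1 $G$ is modular, or $G=G_1,G_2,G_3,G_8,G_9$.

Here $G=A\rtimes H$ with $H$ abelian. For $G_1$ take $A=\gen{\tau,\lambda}\simeq C_p^2$, on which $H$ acts through $C_p$. For the others take $A$ cyclic. Since the extension splits, the standard choice lifts to $G$. By Lemma \ref{rat}(a),(c), $K(G)$ is rational over the rational field $K(H)$.

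\Case2 $G=G_4,G_5,G_6,G_7,G_{10},G_{11}$, and $\zeta_q+\zeta_q^{-1}\in K$.

Take $A=\gen\tau$ for $G_{10}$, $A=\gen{z,\tau,\lambda}$ for $G_7$, and $A=\gen{\sigma,\tau}$ otherwise. Then $H=G/A$ is generated by the image of an element of order dividing $q$. Except for $G_{10}$, it acts on $A$ through $C_p$.

As $\zeta_q\in K(\zeta_p)$, every character $\Gamma_F\to\Z/p^j$ with $p^j\mid q$ and $F\supset K$ lifts to $\Z/q$. Indeed the obstruction dies over $F(\zeta_p)$ by Kummer theory, and $[F(\zeta_p):F]$ is prime to $p$. So the standard choice lifts to $G$, and Lemma \ref{rat}(a),(c) applies again.

\Case3 $G=G_7$, with no further hypothesis on $K$.

\Step1 Let $G'=\gen{\sigma,\tau}$, a modular group of order $pq$. Put $A=\gen{z,\tau,\lambda}\simeq C_p^3$, $A'=\gen{z,\tau}$ and $H=G/A=G'/A'$. We claim that an $H$-extension $F'/F$ which lifts to $G$ also lifts to $G'$. The converse is clear.

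Let $\delta\in H^2(F,\gen z)$ be the obstruction to lifting to $\gen\sigma$. The obstructions for $G'$ and $G$ are its images in $H^2(F,A')$ and $H^2(F,A)$. Suppose the second image is zero. Let $\chi\in H^1(F,\Z/p)$ define the subextension $F_1$ of degree $p$. Over $F_1$ the module $A$ is trivial, so $\gen z$ is a direct summand and $\delta_{F_1}=0$. Therefore $\delta\in\chi\cup H^1(F,\Z/p)$: this holds over $F(\zeta_p)$ by the theory of cyclic algebras, and descends by corestriction. But $\chi\cup H^1(F,\Z/p)$ is the image of the connecting map of $0\to\gen z\to A'\to\Z/p\to0$. The claim follows.

\Step2 Let $V=K[G/\gen\lambda]$, a faithful subrepresentation of $K[G]$ of dimension $pq$, and put
\[
\Phi=K(V\oplus K[G'])^{G\times_HG'}.
\]
The projections of $G\times_HG'$ onto $G'$ and $G$ have kernels $A$ and $A'$. By Step 1, the natural $G'$-extension of $K(G')$ and the extension $K(V)/K(V)^G$ both lift to $G\times_HG'$. By Lemma \ref{rat}(c), $\Phi$ is rational over $K(G')$ and over $K(V)^G$. Its transcendence degree is $2pq\le|G|$, and $K(G')$ is rational by Case 1. Apply $(*)$. \qed

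\section{Proof of Theorem \ref{main} when $p=2$}

In this section $i=\sqrt{-1}\in K$. We begin with two lemmas.

\begin{lemma}\label{D1}
Let $N=2^l$ and $r=2^mN$ with $m\ge2$. Suppose that $\pi=\Gal(E/F)$ is the subgroup $\gen{1+2^m}\times\gen{-1}$ of $(\Z/r)^\times$, and let $I=\ker(\Z[\pi]\to\Z/r)$. Then $E(I)^\pi$ and $F(T_{E/F})$ have a common rational extension of transcendence degree less than $6N$ over $F$.
\end{lemma}

\begin{proof}
Put $e=1+2^m$, and write $\gamma,\iota$ for the elements $e,-1$ of $\pi$. The ideal $J=(\gamma-e,\iota+1)$ has quotient
\[
B=\Z/(e^N-1)=\Z/r\oplus\bigoplus_{j=1}^l\Z/k_j,\qquad k_j=(e^{2^{j-1}}+1)/2,
\]
the $k_j$ being odd and pairwise coprime. On $\Z/k_j$ the group $\pi$ acts through a cyclic quotient $\pi_j$ of order $2^j$. The ideal $I_j=(k_j,\gamma-e)$ of $\Z[\pi_j]$ has odd index, so it is projective. Its image in $\Z[\zeta_{2^h}]$ is the unit ideal for $h<j$. For $h=j$ it is generated by $(e-\zeta_{2^j})/(1-\zeta_{2^j})$, an element of norm $k_j$. So the torus of $I_j$ is rational by Theorem \ref{tori}(b).

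The permutation lattices $\Z[\pi]$ and $\Z[\pi]\oplus\bigoplus\Z[\pi_j]$ map onto $B$ with kernels $J$ and $I\oplus\bigoplus I_j$. Their fibre product $M$ over $B$ has rank $6N-2$. By Theorem \ref{tori}(a), $E(M)^\pi$ is rational over both $E(J)^\pi$ and $E(I)^\pi$.

Finally, $J$ is generated by $v=1+\iota$ and $w=\gamma-e+\frac{e-1}2v$, which satisfy
\[
\iota v=v,\qquad (1+\iota)w=(\gamma-1)v.
\]
Thus the $2N$ elements $\gamma^jv,\gamma^jw$ span $J$ and form a basis. The torus of $J$ is therefore
\[
\{(w,v)\in E^\times\times(E^\iota)^\times:\ w\,\iota(w)=\gamma(v)/v\}.
\]
Projection to $w$ makes it an extension of $T_{E/F}$ by $\mathbb G_m$. Hence $E(J)^\pi$ is rational over $F(T_{E/F})$.
\end{proof}

The next proof uses the matrix norm familiar from Shintani descent.

\begin{lemma}\label{D2}
Let $L/k$ be cyclic of degree $N$, with $\operatorname{char}k\ne2$. Let $F=k(a)$ and $E=L(\sqrt a)$, where $a$ is a variable. Then $F(T_{E/F})$ has a rational extension which is rational over $k$ of transcendence degree $4N$.
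\end{lemma}

\begin{proof}
Let $\gamma$ generate $\Gal(L/k)$. Consider the $k$-variety $X$ of pairs $(P,J)$ in $R_{L/k}GL_2$ such that
\[
N_{L/k}(\det P)=1,\qquad \operatorname{tr}J=0,\qquad P\gamma(J)=JP,
\]
and such that the matrix $h$ with columns $e_1,Je_1$ is invertible, where $e_1=\binom10$.

The element $a=-\det J$ is fixed by $\gamma$, and $h^{-1}Jh=J_a=\left(\begin{smallmatrix}0&a\\1&0\end{smallmatrix}\right)$. The third equation says that $h^{-1}P\gamma(h)$ commutes with $J_a$, that is, has the form $w_0+w_1J_a$. The first then reads $N_{L/k}(w_0^2-aw_1^2)=1$. In the coordinates $(a,w_0,w_1,Je_1)$ we see that $X$ is irreducible of dimension $4N$ and that $k(X)$ is rational over $F(T_{E/F})$.

On the other hand, $J$ commutes with $g=P\gamma(P)\cdots\gamma^{N-1}(P)$, and $P\gamma(g)=gP$. For general $P$ it follows that the possible $J$ are the matrices $t(g-\frac12\operatorname{tr}g)$, with $t$ an invertible scalar fixed by $\gamma$. So $X$ is birational to the product of a line with
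\[
\{P:N_{L/k}(\det P)=1\}\simeq R_{L/k}SL_2\times T_{L/k}.
\]
Both factors are rational, the second by Hilbert's Theorem 90.
\end{proof}

Theorem \ref{kang} covers $n=3$, and Theorem \ref{kmz} covers the groups of Theorem \ref{list2} with $n\le5$. So for the groups $G_j$ we assume $q\ge16$. Cases 1--6 prove part (3). In Cases 7 and 8 we also assume $\zeta_{q/4}\in K$.

\Case1 $G$ is modular, or $G=G_1,G_5,G_9,G_{10},G_{19}$.

We have $G=A\rtimes H$ with $H$ abelian. Take $A=\gen{\tau,\lambda}$ for $G_5$ and $A=\gen\tau$ for $G_9$; then Lemma \ref{rat}(b) applies to the standard choice. For the others take $A$ to be the cyclic subgroup of index $2$, respectively $\gen\sigma$, and use Lemma \ref{rat}(a).

\Case2 $G=G_{21}$.

Put $\tau'=\tau\sigma^{-q/8}$ and $U=\gen{\sigma^{q/4}}\times\gen{\tau'}\simeq C_4^2$. Choose $0\ne x_0\in K[U]$ with $\sigma^{q/4}x_0=ix_0$ and $\tau'x_0=x_0$. Let $V$ have the basis $x_j=\sigma^jx_0$, $0\le j<q/4$. Then $\tau'$ fixes $x_j$ for even $j$ and multiplies it by $-i$ for odd $j$. So $V$ is faithful. Its restriction to the modular group $G'=\gen{\sigma,\tau'^2}$ is induced from a character, hence embeds in $K[G']$.

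Let $F$ be generated over $K$ by the $x_j/x_k$ with $j\equiv k\pmod2$, and let $y=x_1/x_0$. The group $\Delta=\gen\sigma/\gen{\sigma^{q/4}}$ is faithful on $F$, and $\sigma(y)\in F^\times y^{-1}$. Moreover
\[
K(\PP V)^G=F(y^4)^\Delta,\qquad K(\PP V)^{G'}=F(y^2)^\Delta .
\]
These fields are isomorphic by Lemma \ref{double}. Apply Case 1 to $G'$, and then $(*)$.

\Case3 $G$ is dihedral, semidihedral or generalized quaternion of order at least $16$, or $G=G_8,G_{12},G_{23}$.

\Step1 In each case there is a central cyclic subgroup $Z$ of order $2$ or $4$, whose involution lies in $[G,G]$, such that $G/Z$ is dihedral of order $r\ge8$. For $G_8$ take $Z=\gen{\tau^2}$, and for $G_{12},G_{23}$ take $Z=\gen{\sigma^{q/4}\tau}$. Let $W\subset K[G]$ be induced from a faithful character of $Z$. Let $s,t\in G$ lift two reflections generating $G/Z$. Choose $0\ne\xi\in K[G/Z]$ with $s\xi=t\xi=-\xi$.

On $W$ the elements $s^2,t^2$ are scalars $x,y\in K^\times$. Let $D\subset GL(W\otimes K_s)$ be generated by the involutions $s'=s/\sqrt x$ and $t'=t/\sqrt y$, and put $\rho=s't'$. The scalar $\rho^{r/2}$ is conjugate to its inverse, so it is $\pm1$. Since $-1\in[G,G]=[D,D]$, it is $-1$. Thus $D$ is dihedral of order $2r$ and is normalized by $\Gamma_K$.

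Let $s',t'$ send $\xi$ to $-\xi$. By Theorem \ref{noname}, both $K(W,\xi)^G$ and $\Phi=K_s(W,\xi)^{D\rtimes\Gamma_K}$ are rational in one variable over $K(\PP W)(\xi)^G$. So $K(G)$ is rational over a copy of $\Phi$.

\Step2 Put $a=\xi^2$, $F=K(a)$ and $A=\gen\rho$. For $\gamma\in\Gamma_F$ write $\gamma\xi=(-1)^{\epsilon(\gamma)}\xi$ and $\gamma(x^{1/4})=i^{k(\gamma)}x^{1/4}$. Then $\Phi$ is the subfield of $F_s(W)$ fixed by all the cosets $As'^{\epsilon(\gamma)}\gamma$, where $D$ now acts $F_s$-linearly. The element $\rho^{r/4}$ is Galois invariant, and $\rho^{k(\gamma)r/4}\gamma$ commutes with $s'$. Hence
\[
\gamma\longmapsto s'^{\epsilon(\gamma)}\rho^{k(\gamma)r/4}\gamma
\]
is a semilinear action of $\Gamma_F$, and $\Phi$ has the form \eqref{torus}.

The element $\gamma$ acts on $\hat A=\Z/r$ by $(-1)^{\epsilon(\gamma)}\kappa'(\gamma)$. Here $\kappa'$ is the cyclotomic character, multiplied by $1+r/2$ when $\gamma$ moves $\sqrt{xy}$. This is a character of $\Gamma_K$ with values $\equiv1\pmod 4$. It defines a cyclic extension $L/K$ of degree $N\le r/4$, and $E=L(\sqrt a)$. Since $6N<|G|$, the result follows from \eqref{ideal}, Lemmas \ref{D1} and \ref{D2}, and $(*)$.

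\Case4 $G=G_2,G_3,G_6,G_7,G_{11},G_{13},G_{14}$.

There are a central involution $u$ and a character $\psi:G\to\gen i$ with $\psi(u)=-1$, such that $G/\gen u$ is dihedral, semidihedral or generalized quaternion. Take $u=\lambda$ for $G_2,G_3,G_{11}$ and $u=\tau^2$ for $G_6,G_7$. For $G_{13},G_{14}$ take $u=\tau$, $\psi(\sigma)=i$, $\psi(\lambda)=1$. The subrepresentation $K[G/\gen u]\oplus\psi$ of $K[G]$ is faithful. So $K(G)$ is rational over $K(G/\gen u)$ by Theorem \ref{noname}, and Case 3 applies.

\Case5 $G=G_{15},G_{20}$.

Write $G=A\rtimes H$ with $A=\gen\sigma$, and let $V$ be the complement of $K[H]$ in $K[G]$. Below, $F'$ is generated by two eigenvectors in $K[H]$, and $H$ is faithful on it. So $K(G)$ is rational over $F'(V)^G$, hence over the field \eqref{ideal}. Let $\kappa$ be the cyclotomic character modulo $q$. Let $\epsilon_c$ be the quadratic character of $\sqrt c$, with values in $\{1,1+q/2\}$.

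\Step1 For $G_{15}$ we have $H=\gen\tau\times\gen{\lambda\tau}$, and $\lambda\tau$ inverts $\sigma$. Take $F'=K(\sqrt a,\sqrt d)$, where $\tau$ changes the sign of $\sqrt d$ only and $\lambda\tau$ that of $\sqrt a$ only. Then $F=K(a,d)$ and $E=L(\sqrt a)$, where $L/K(d)$ is the cyclic extension defined by $\kappa\epsilon_d$. Its degree $N$ is at most $q/4$, so $6N+2\le|G|$. Apply Lemma \ref{D1}, Lemma \ref{D2} with $k=K(d)$, and $(*)$.

\Step2 For $G_{20}$ we may assume $\zeta_{q/2}\notin K$ by Theorem \ref{kmz}. Then the image $\Gamma$ of $\kappa$ contains $1+q/4$. Take $F'=K(y,d)$ with $\tau y=iy$ and $\tau d=d$, and put $a=y^4/d^2$. Again $F=K(a,d)$.

For both groups we now have $\pi=\Gamma\times\{\pm1\}$ and $E^\Gamma=F_1=F(\sqrt a)$. The cyclic extension $E/F_1$ is defined by $\kappa\epsilon_d$ for $G_{15}$, and by $\kappa\epsilon_{d\sqrt a}$ for $G_{20}$. By Lemma \ref{D1} and Step 1, it suffices to show that the two fields $F(T_{E/F})$ are $K$-isomorphic.

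The norm maps $T_{E/F}$ onto $T_{F_1/F}$, whose generic point is
\[
g=(x+\sqrt a)/(x-\sqrt a)
\]
over $F(x)$. The generic fibre is the Weil restriction, from $F_1(x)$ to $F(x)$, of the variety $N_{E/F_1}(w)=g$. That variety is birational to the Severi--Brauer variety of the cyclic algebra $(E/F_1,g)$ \cite{Am}. The two cyclic algebras have the same degree, and their classes are
\[
(\kappa,g)+(d,g)\qquad\text{and}\qquad(\kappa,g)+(d\sqrt a,g),
\]
where the second summands are quaternion classes. With $t=\sqrt a/x$ we have $g=(1+t)/(1-t)$. Since $-1$ is a square, $(t,1\pm t)=0$, and so $(d\sqrt a,g)=(dx,g)$. Therefore the automorphism $d\mapsto dx$ of $K(\sqrt a,d,x)$ carries the first algebra to the second. This gives the required isomorphism.

\Case6 $G=G_{16},G_{18},G_{24},G_{25}$.

We compare these groups with $G_{15}$ and $G_{20}$. Put $u=\tau^2$ for $G_{20}$, and $u=\tau$ for the other five groups. Then $U=\gen{z,u}\simeq C_2^2$ is normal, $u^\sigma=zu$, and the centralizer $H$ of $U$ has index $2$. The group $\bar H=H/U$ is dihedral of order $q/2$. The group $\bar G=G/U$ is dihedral for $G_{15},G_{16},G_{18}$ and semidihedral for $G_{20},G_{24},G_{25}$. Within each triple the pairs $(\bar G,\bar H)$ are isomorphic. We show that $K(G)$ depends only on this pair; Case 5 then gives the result.

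Let $W$ be the part of $K[H]$ on which $z=-1$ and $u=1$. Lift two generating reflections of $\bar H$ to $s,t\in H$. On $W$ we have $s^2=\pm1$, $t^2=\pm1$ and $(st)^{q/4}=-1$. Multiply $s$ and $t$ by $i$ where necessary. Since $4$ divides $q/4$, this identifies $W$ with the regular module of the $q/2$-dimensional algebra with relations $s^2=t^2=1$, $(st)^{q/4}=-1$. So the action of $\bar H$ on $K(\PP W)$ does not depend on $G$. Neither does the induced faithful action of $\bar G$ on $F=K(\PP W\times\PP(\sigma W))$.

The representation $V=W\oplus\sigma W\subset K[G]$ is faithful, and $U$ acts on its two summands by independent signs. Thus $K(V)^U=F(w^2,\sigma(w)^2)$ for $0\ne w\in W$. By Theorem \ref{noname}, $K(G)$ is rational over $F^{\bar G}$.

\Case7 $G=G_{17}$.

Let $B=\gen{\sigma^4}\times\gen\tau\times\gen\lambda$. Choose $0\ne x_0\in K[B]$ fixed by $\tau$ and $\lambda$, with $\sigma^4x_0=\zeta_{q/4}x_0$. On the vectors $x_j=\sigma^jx_0$, $0\le j\le3$, we have $\tau=\diag(1,-1,1,-1)$ and $\lambda=\diag(1,1,-1,-1)$. So they span a faithful subrepresentation. Apply Theorem \ref{monomial} to the ratios $x_j/x_0$.

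\Case8 $G=G_4,G_{22}$.

Choose $\zeta=\zeta_q$ with $\zeta^{q/4}=i$, and put $L=K(\zeta)$. By Theorem \ref{kmz} we may assume $\Gal(L/K)=\gen\gamma\simeq C_4$. Let $G$ act on the $8$-dimensional $K$-space $X=L^2$ by
\[
\tau=\diag(1,-1),\qquad \lambda=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma=\begin{cases}\zeta&\text{for }G_4,\\ \zeta\diag(1,i)&\text{for }G_{22}.\end{cases}
\]
The action is faithful, and $\gen{\sigma,\tau}$ acts through eight distinct characters over $L$. So the dual of $X$ embeds in $K[G]$, and it suffices to prove that $X/G$ is rational.

\Step1 Let $G=G_4$ and $T=R_{L/K}\mathbb G_m$. The rational map $X/G\dashrightarrow X/TG$ is generically a torsor under $T/\gen\sigma$. By Lemma \ref{rat}(a) this torus is rational and its lattice is projective. The latter property makes its torsors over fields trivial. It remains to treat $X/TG$, whose function field is $L(y_0,\dots,y_3)^{\gen{\gamma,\tau,\lambda}}$, where
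\[
\gamma y_j=y_{j+1},\qquad \tau y_j=-y_j,\qquad \lambda y_j=1/y_j\qquad(j\in\Z/4).
\]
Put $t_j=y_{j+1}/y_j$ and $F=L(t_0,\dots,t_3)$. The fixed field of $\tau$ is $F(y_0^2)$. By Lemma \ref{double} we are reduced to $F^{\gen{\gamma,\lambda}}$.

Let $s_j=(1-t_j)/(1+t_j)$, so that $\lambda s_j=-s_j$. The relation $\prod t_j=1$ becomes $e_1(s)+e_3(s)=0$, in terms of elementary symmetric functions. It expresses $s_0^2$ through the ratios $s_j/s_0$. Hence $F^\lambda=L(s_1/s_0,s_2/s_0,s_3/s_0)$. Since $\gamma$ permutes the $s_j$, its fixed field is the function field of $\PP^3_K$.

\Step2 We show that $\PP X/G_{22}$ is birational to $\PP X/G_4$. The group $C_4\times PGL_2$ acts generically freely on $\PP X$, with $C_4$ generated by $\zeta$. The quotient by $PGL_2$ is the Grassmannian $Y$ of planes in $L$, and the generic $PGL_2$-torsor over $Y$ is trivial. Put $F_0=K(Y)^{C_4}$. The generic torsor over $F_0$ thus consists of the cyclic quartic extension $K(Y)/F_0$ and a quaternion algebra $Q$ split by it. Let $F_0(\sqrt c)$ be the quadratic subextension and $Q^0$ the space of pure quaternions.

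Let $\Omega$ be the variety of ordered pairs of orthogonal non-isotropic lines in $\mathfrak{sl}_2$. It is homogeneous under $PGL_2$. The pair spanned by $\left(\begin{smallmatrix}0&1\\ \pm1&0\end{smallmatrix}\right)$ has as stabilizer the image of $\gen{\tau,\lambda}$, and $\diag(1,i)$ exchanges its two lines. Let $\zeta$ act on $\Omega$ trivially for $G_4$, and by exchanging the lines for $G_{22}$. In both cases the stabilizer in $C_4\times PGL_2$ is the image of $G$. So $\PP X/G$ has the function field of the corresponding twist of $\Omega$ over $F_0$.

For $G_4$ the twist parametrizes pairs of orthogonal lines in $Q^0$, and is rational over $F_0$. For $G_{22}$ it parametrizes lines in $Q^0\otimes F_0(\sqrt c)$ orthogonal to their conjugates. These are the isotropic lines of the hermitian form
\[
v_0+\sqrt c\,v_1\longmapsto \operatorname{Nrd}(v_0)-c\operatorname{Nrd}(v_1).
\]
The discriminant of a polynomial defining $K(Y)/F_0$ lies in $cF_0^{\times2}$. It is also a norm from the splitting field $K(Y)$, so $c$ is a reduced norm of $Q$. Hence the Pfister form $\operatorname{Nrd}\perp(-c\operatorname{Nrd})$ on $Q\oplus Q$ is hyperbolic, and its six-dimensional subform on $Q^0\oplus Q^0$ is isotropic. In a suitable basis the isotropic lines therefore have the chart $\{(1,v,w):w+\bar w+\alpha v\bar v=0\}$, which is affine $3$-space. Both twists are thus rational of dimension $3$ over $F_0$. \qed

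\section{Proof of Theorem \ref{sharp}}

\Case1 $p$ is odd.

Assume (a). In Cases 1 and 2 of Section 4 the standard choice lifts to $G$, since only (a) was used for this. The group $\pi$ is cyclic: either $A$ is cyclic, or $\pi$ lies in the product of $C_p$ and a cyclic group of order prime to $p$. Theorems \ref{tori}(d) and \ref{retract} give (b). Clearly (b) implies (c).

Suppose that (a) fails. Then $\zeta_q\notin K(\zeta_{q/p})$. After extending $K$ we may assume
\[
b=\zeta_{q/p}\in K,\qquad b\notin K^{\times p}.
\]
Put $\omega=b^{q/p^2}$, a primitive $p$-th root of unity. The three groups have relations
\[
\sigma^\lambda=\sigma\tau,\qquad\tau^\lambda=z^u\tau,\qquad\lambda^p=z^v,
\]
with $p\nmid u$. The center is $Z=\gen{\sigma^p}$, and $G/Z$ is non-abelian of order $p^3$ and exponent $p$. The Frattini subgroup is $B=\gen{\sigma^p,\tau}$. We write $(\alpha,\beta,\dots)$ for cup products of Kummer classes modulo $p$. They are alternating, and $(b,\omega)=0$.

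\Step1 \emph{A model for $K(G)$.} Let $V_1$ have the basis $s,t,x_j$ $(j\in\Z/p)$, with
\[
\sigma x_j=\omega^jx_j,\quad \tau x_j=\omega x_j,\quad\lambda x_j=x_{j+1},\quad \lambda s=\omega s,\quad\sigma t=\omega t,
\]
and with the remaining actions of the generators on $s,t$ trivial. The kernel of $V_1$ is $Z$.

Put $\Delta=\diag(\omega^j)$ and $\Delta'=\diag(\omega^{j(j-1)/2})$, $0\le j<p$. Let $\Pi_\alpha$ be the matrix $e_0\mapsto e_1\mapsto\cdots\mapsto e_{p-1}\mapsto\alpha e_0$. Then
\[
\sigma\mapsto\Delta'^{\,u}\otimes\Pi_b,\qquad\tau\mapsto\Delta^u\otimes1,\qquad\lambda\mapsto\Pi_{\omega^v}\otimes1
\]
defines a representation $V_2$ in which $\sigma^p$ is the scalar $b$. So $V=V_1\oplus V_2$ is faithful, and $F_2=K(V)^G$ is stably isomorphic to $K(G)$.

Let $F_1=K(V_1)^G$. By Theorem \ref{noname}, $F_2$ is rational over the function field of the Severi--Brauer variety of $D=(K(V_1)\otimes\operatorname{End}V_2)^G$, or of its opposite. The two tensor factors of $V_2$ decompose $D$ into two symbol algebras. They are generated by the pairs of invariant matrices
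\[
s\Delta,\ \ \Pi_{\omega^v}\diag(x_j^{-u})\qquad\text{and}\qquad t\Delta,\ \ \Pi_b .
\]
Each pair $X,Y$ satisfies $XY=\omega YX$. Put $a=s^{up}$, $c=t^p$ and $f=\omega^k\prod x_j$, where $uk\equiv-v\pmod p$. The $p$-th powers of the four matrices are $s^p,f^{-u},c,b$. Hence
\begin{equation}\label{D}
\pm[D]=(a,f)+(b,c),\qquad\text{and this class vanishes over }F_2 .
\end{equation}

Put $y_l=\sum_j\omega^{jl}x_j$. Then $\sigma y_l=y_{l+1}$, $\tau y_l=\omega y_l$ and $\lambda y_l=\omega^{-l}y_l$. So $g=\prod y_l$ lies in $F_1$. Define
\[
\theta=(b,c,g)\in H^3(F_1,\Z/p).
\]
We show that $\theta$ is unramified and non-zero over $F_2$. It vanishes over the rational field $K(V)$, so it then cannot come from $K$. By Theorem \ref{retract}, this proves that (c) fails.

\Step2 \emph{$\theta$ vanishes over $K(V)^H$ for every maximal subgroup $H$.}

If $H=\gen{B,\lambda}$, then $c$ is a $p$-th power in $K(V)^H$. If $H=\gen{B,\sigma}$, then $a$ is a $p$-th power, so $(b,c)=0$ by \eqref{D}. Otherwise $H=\gen{B,\lambda\sigma^m}$ with $p\nmid m$. The element $y_0/x_0$ lies in $K(V)^B=K(V)^H(t)$, and its norm to $K(V)^H$ is $g/f$ times a power of $\omega$. Hence $\theta=(b,c,f)=-(a,f,f)=0$.

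\Step3 \emph{$\theta$ is unramified over $F_2$.}

Let $\nu$ be a discrete valuation of $F_2/K$. If its decomposition group in $G$ is proper, then $\theta$ vanishes over the completion by Step 2. Suppose that the decomposition group is $G$. The inertia group $I$ is then cyclic and normal. Its image in $G/Z$ has order at most $p$ and is central, so $I\subset B$ and $|I|$ divides $q/p$. Conjugation on tame inertia is given by the cyclotomic character. Since $\zeta_{q/p}\in K$, we get $I\subset Z$.

Thus $\nu$ extends uniquely, and without ramification, to $K(V)^Z$. It follows that $\nu(c)=p\nu(t)$ and $\nu(g)=p\nu(y_0)$ are multiples of $p$. So the residue of $\theta$ is zero.

\Step4 \emph{A consequence of $\theta_{F_2}=0$.}

Let $k_0=K(s^p,t^p)$ and $k_1=k_0(s)=K(s,c)$. The field $F_0=K(s,t,x_j/x_0)^G$ is the function field of the Severi--Brauer variety $Y/k_0$ of dimension $p-1$ and class $\pm(s^p,t^p)\ne0$. So all divisors on $Y$ have degree divisible by $p$, and $Y_{k_1}$ is a projective space. Also $F_1=F_0(f)$ and $r=g/f\in F_0$. The class $(b,c)$ is non-zero over $k_1$, because its residue at $c=0$ is $b^{\pm1}$. It stays non-zero over rational extensions of $k_1$.

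Suppose that $\theta_{F_2}=0$. By Theorem \ref{kernel},
\[
(b,c,rf)=(a,f,h)+(b,c,h)
\]
for some $h\in F_1^\times$. In $F_0((f))$ write $h=f^mh_0$ modulo $p$-th powers, with $h_0\in F_0^\times$. Comparing components in $H^3(F_0)\oplus H^2(F_0)\cup(f)$ gives
\[
(b,c,r/h_0)=0,\qquad (m-1)(b,c)=(a,h_0)\qquad\text{over }F_0.
\]
Over $F_0(s)$, which is rational over $k_1$, the second equation forces $m\equiv1\pmod p$. Hence $(a,h_0)=0$, and $h_0$ is the norm of some $h_1\in F_0(s)$.

\Step5 \emph{A count of degrees.}

Let $\Sigma$ be the set of prime divisors of $Y$ over whose function fields $(b,c)\ne0$. Define a homomorphism
\[
\varepsilon:F_0^\times\to\Z/p,\qquad \varepsilon(\varphi)=\sum_{P\in\Sigma}\nu_P(\varphi)\,\frac{\deg P}p .
\]
Taking residues of $(b,c,r/h_0)=0$ shows that $p\mid\nu_P(r/h_0)$ for $P\in\Sigma$. Thus $\varepsilon(r)=\varepsilon(h_0)$.

The divisor of $r$ is $P_g-P_f$, where $P_g$ and $P_f$ are the prime divisors of degree $p$ formed by the hyperplanes $y_l=0$ and $x_j=0$. The function field of $P_g$ contains a $p$-th root of $c$, while that of $P_f$ is rational over $k_1$. Hence $\varepsilon(r)=-1$.

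The push-forward to $Y$ of a prime divisor $P'$ of $Y_{k_1}$ has degree $p\deg P'$. So $\varepsilon(h_0)=\sum\nu_{P'}(h_1)\deg P'$, summed over the $P'$ lying above $\Sigma$. For any other $P'$, the class $(b,c)$ vanishes over $k_1(P')$. Projection from a rational point outside $P'$ shows that this field has degree $\deg P'$ over a rational extension of $k_1$. Hence $p\mid\deg P'$. We may therefore sum over all $P'$, which gives $\varepsilon(h_0)=\deg\operatorname{div}(h_1)=0$. This contradiction proves $\theta_{F_2}\ne0$.

\Case2 $p=2$.

After a finite extension of $K$, we may assume that $\Gamma=\Gal(K(\zeta_q)/K)\subset(\Z/q)^\times$ is generated by an integer $\equiv3\pmod4$. Being cyclic, $\Gamma$ omits one of the involutions $-1$ and $-1+q/2$; call it $m$. Let $G$ be the one of $G_6,G_7$ with $\sigma^\tau=\sigma^m$. Choose $0\ne\xi\in K[G]$ with $\sigma\xi=-\xi$ and $\tau\xi=\xi$, and put $c=\xi^2$. The quaternion class $(-1,c)$ over $K(G)$ vanishes over $K(x_g:g\in G)$. As before, it suffices to show that it is unramified and non-zero.

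Suppose it ramifies at $\nu$. Then $\nu(c)$ is odd, so a generator $h$ of the inertia group sends $\xi$ to $-\xi$. Also $-1$ is not a square in the residue field, so $h$ is conjugate to $h^k$ for some $k\in\Gamma$ with $k\equiv3\pmod4$. Looking in $G/\gen\sigma\simeq C_4$, we find $h=\sigma^j\tau^{2l}$ with $j$ odd. This element has order $q$, and its only conjugates are $h$ and $h^m$. Hence $k=m$ in $(\Z/q)^\times$, a contradiction.

Suppose $(-1,c)=0$. Then $c=w\bar w$ with $w\in K(\sqrt{-1})(G)$. By Hilbert's Theorem 90, $\xi/w=P/\bar P$ for a polynomial $P$ over $K(\sqrt{-1})$ that is coprime to $\bar P$. By unique factorization, $G$ acts on $P$ through a character $\psi$, and $\psi(\sigma)/\overline{\psi(\sigma)}=-1$. But $\sigma^2\in[G,G]$ forces $\psi(\sigma)=\pm1$, again a contradiction. \qed

\begin{thebibliography}{HKY}
\bibitem[AHK]{AHK} H. Ahmad, M. Hajja and M. Kang, Rationality of some projective linear actions, J. Algebra 228 (2000), 643--658.
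\bibitem[Am]{Am} S. A. Amitsur, Generic splitting fields of central simple algebras, Ann. of Math. 62 (1955), 8--43.
\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene and M. Ojanguren, Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford, Invent. Math. 97 (1989), 141--158.
\bibitem[De]{De} C. Demarche, Groupe de Brauer non ramifi\'e d'espaces homog\`enes \`a stabilisateurs finis, Math. Ann. 346 (2010), 949--968.
\bibitem[EM]{EM} S. Endo and T. Miyata, On a classification of the function fields of algebraic tori, Nagoya Math. J. 56 (1975), 85--104.
\bibitem[HK]{HK} M. Hajja and M. Kang, Some actions of symmetric groups, J. Algebra 177 (1995), 511--535.
\bibitem[HKY]{HKY} A. Hoshi, M. Kang and A. Yamasaki, Degree three unramified cohomology groups and Noether's problem for groups of order 243, J. Algebra 544 (2020), 262--301.
\bibitem[HuK]{HuK} S.-J. Hu and M. Kang, Noether's problem for some $p$-groups, in: Cohomological and geometric approaches to rationality problems, Progr. Math. 282, Birkh\"auser, 2010.
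\bibitem[Ka1]{Ka1} M. Kang, Noether's problem for $p$-groups with a cyclic subgroup of index $p^2$, Adv. Math. 226 (2011), 218--234; arXiv:0911.1162.
\bibitem[Ka2]{Ka2} M. Kang, Retract rationality and Noether's problem, Int. Math. Res. Not. (2009), 2760--2788.
\bibitem[Ka3]{Ka3} M. Kang, Retract rational fields, J. Algebra 349 (2012), 22--37.
\bibitem[KMZ]{KMZ} M. Kang, I. M. Michailov and J. Zhou, Noether's problem for the groups with a cyclic subgroup of index 4, Transform. Groups 17 (2012), 1037--1058; arXiv:1108.3379.
\bibitem[Kar]{Kar} N. A. Karpenko, Codimension 2 cycles on Severi--Brauer varieties, $K$-Theory 13 (1998), 305--330.
\bibitem[Ku]{Ku} H. Kuniyoshi, On a problem of Chevalley, Nagoya Math. J. 8 (1955), 65--67.
\bibitem[Le]{Le} H. W. Lenstra, Jr., Rational functions invariant under a finite abelian group, Invent. Math. 25 (1974), 299--325.
\bibitem[Me]{Me} A. S. Merkurjev, Unramified elements in cycle modules, J. London Math. Soc. 78 (2008), 51--64.
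\bibitem[Ni]{Ni} Y. Ninomiya, Finite $p$-groups with cyclic subgroups of index $p^2$, Math. J. Okayama Univ. 36 (1994), 1--21.
\bibitem[Pe]{Pe} E. Peyre, Products of Severi--Brauer varieties and Galois cohomology, Proc. Sympos. Pure Math. 58, Part 2 (1995), 369--401.
\bibitem[Re]{Re} I. Reiner, Integral representations of cyclic groups of prime order, Proc. Amer. Math. Soc. 8 (1957), 142--146.
\bibitem[Sa]{Sa} D. J. Saltman, Retract rational fields and cyclic Galois extensions, Israel J. Math. 47 (1984), 165--215.
\bibitem[Vo]{Vo} V. E. Voskresenskii, Algebraic groups and their birational invariants, Transl. Math. Monogr. 179, Amer. Math. Soc., 1998.
\end{thebibliography}

\end{document}
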